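\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\tr}{\chi_{E<m}}
\DeclareMathOperator{\dv}{div}

\title[The Liouville equation with a force in $BV_{loc}$]{A short proof of well-posedness for the Liouville equation with a force in $BV_{loc}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of M.~Hauray's theorem that the Liouville equation of $n$ particles has a unique renormalized solution, and Newton's equations a unique a.e.\ flow, for interaction forces that are $BV_{loc}$ away from the origin. Both facts follow from one elementary estimate on the distance between trajectories. No renormalization theorem is used.
\end{abstract}

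\maketitle

\section{Introduction}

The subject of this note is the Liouville equation of $n\geq 2$ particles in $\RR^d$,
\begin{equation}\label{liou}
\partial_t f+\sum_{i=1}^n v_i\cdot\nabla_{x_i}f-\sum_{i\neq j}\nabla V(x_i-x_j)\cdot\nabla_{v_i}f=0,
\qquad f(0,\cdot)=f^0 .
\end{equation}
Throughout, the pair potential $V$ is even and $\nabla V\in BV_{loc}(\RR^d\setminus\{0\})$. We put $N=dn$, write $z=(x,v)\in\RR^N\times\RR^N$, and set
\[
U(x)=\sum_{i<j}V(x_i-x_j),\qquad E(z)=\frac{|v|^2}{2}+U(x),\qquad \delta(x)=\min_{i<j}|x_i-x_j| .
\]
The states without collision form the open set $\OO=\{z:\delta(x)>0\}$, which has full measure. The characteristics of \eqref{liou} are given by Newton's equations
\begin{equation}\label{ode}
\dot Y=B(Y),\qquad B(x,v)=(v,F(x)),\qquad F=-\nabla U .
\end{equation}
M.~Hauray \cite{Hau} proved that \eqref{liou} and \eqref{ode} are well posed for the potentials described in Section~2. Our aim is to prove this from first principles.

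The proof in \cite{Hau} follows the theory of R.~DiPerna and P.-L.~Lions \cite{DPL}. It rests on the renormalization theorem of F.~Bouchut \cite{Bou} for $BV$ forces, which comes from a commutator estimate and was extended to general $BV$ vector fields by L.~Ambrosio \cite{Amb}. The later treatment of singular potentials in \cite[Section~6]{AFFGP} and the local theory of flows in \cite{ACF} also need such a theorem when the force is $BV$. G.~Crippa and C.~De~Lellis \cite{CDL} showed that for Sobolev fields one can instead compare trajectories directly, through the logarithm of their distance. N.~Champagnat and P.-E.~Jabin \cite{CJ} applied this idea to forces in $H^{3/4}$. The work closest to ours is that of A.~Bohun, F.~Bouchut and G.~Crippa \cite{BBC}, who reach $BV$ forces, and more singular ones, by giving different weights to the two groups of variables. Their proof uses maximal functions, weak $L^1$ bounds and interpolation.

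We take the direct comparison of trajectories from \cite{CDL}, and the unequal weights from \cite{Bou,BBC}; see also \cite{Iac} for their use in kinetic theory. The step that we have not seen elsewhere is to replace the logarithm by a truncated distance with an exponential weight in time. The force is then examined at only one length scale at each instant, and all we need to know about $BV$ is that
\begin{equation}\label{transl}
\|F(\cdot+y)-F\|_{L^1}\leq |DF|(\RR^N)\,|y|\qquad\text{for }F\in BV(\RR^N).
\end{equation}
Apart from \eqref{transl}, we use only smooth ODEs and basic measure theory. No commutator, maximal function or measure on path space appears. The two classes of potentials of \cite{Hau} are treated together, and unbounded data need no separate construction.

We use the notions of solution of \cite{Hau}.

\begin{defn}
A bounded solution with datum $f^0\in L^\infty$ is a function $f\in L^\infty([0,\infty)\times\RR^{2N})$ such that
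\begin{equation}\label{weak}
\int_0^\infty\!\!\int f\,(\partial_t\phi+B\cdot\nabla\phi)\,dz\,dt=-\int f^0\,\phi(0,\cdot)\,dz
\end{equation}
for every $\phi\in C_c^\infty([0,\infty)\times\OO)$. A measurable function $f$ is a renormalized solution with datum $f^0$ if $\beta(f)$ is a bounded solution with datum $\beta(f^0)$ whenever $\beta\in C^1(\RR)$ and $\beta,\beta'$ are bounded. We add the words ``on the whole space'' when $\OO$ may be replaced by $\RR^{2N}$.
\end{defn}

Our estimate concerns approximate trajectories that do not concentrate. We fix a Borel representative of $F$.

\begin{defn}
Let $T>0$ and let $G$ be an open set with compact closure in $\OO$. Consider a measurable family of absolutely continuous curves $Z(\cdot,z)$ with $Z(0,z)=z$, given for a.e.\ $z\in G$. Each curve is followed up to $\tau(z)$, the smaller of $T$ and the first time it reaches $\partial G$. The family is admissible if
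\begin{equation}\label{adm}
\int_G\int_0^{\tau(z)}u(t,Z(t,z))\,dt\,dz\leq 2\int_0^T\!\!\int_G u\,dz\,dt
\end{equation}
for every Borel function $u\geq0$. Its defect is
\[
\Delta(Z)=\int_G\int_0^{\tau(z)}|\dot Z-B(Z)|\,dt\,dz .
\]
\end{defn}

\begin{thm}\label{key}
There is a constant $C=C(F,G,T)$ such that, for any two admissible families $Z,Z'$ and any $\lambda\geq1$,
\begin{equation}\label{est}
\int_G\min\Big(1,\sup_{t\leq\min(\tau,\tau')}|Z-Z'|\Big)\,dz
\leq\frac C\lambda+2\lambda e^{\lambda T}\big(\Delta(Z)+\Delta(Z')\big).
\end{equation}
In particular, the left side tends to zero when both defects do.
\end{thm}

\begin{proof}
Multiplying $F$ by a cut-off that does not change it on $G$, we may assume that $F\in BV(\RR^N)$. With $\kappa$ the volume of the unit ball of $\RR^N$, let
\[
\omega_r(x)=\frac1{\kappa r^{N+1}}\int_{|y|<2r}|F(x+y)-F(x)|\,dy .
\]
By \eqref{transl}, $\|\omega_r\|_{L^1}\leq2^{N+1}|DF|(\RR^N)$ for every $r>0$. Averaging the inequality $|F(x)-F(x')|\leq|F(w)-F(x)|+|F(w)-F(x')|$ over $|w-x|<r$ gives
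\begin{equation}\label{point}
|F(x)-F(x')|\leq r\big(\omega_r(x)+\omega_r(x')\big)\qquad\text{whenever }|x-x'|\leq r .
\end{equation}

Fix a starting point, call the two curves $(x(t),v(t))$ and $(x'(t),v'(t))$, and let
\[
D(t)=e^{\lambda(T-t)}\big(\lambda|x-x'|+|v-v'|\big),\qquad
q(t)=|\dot Z-B(Z)|+|\dot Z'-B(Z')| .
\]
The derivative of $\lambda|x-x'|$ is at most $\lambda|v-v'|+\lambda q$, and the term $\lambda|v-v'|$ is absorbed by the derivative of the exponential. Hence, for a.e.\ $t<\min(\tau,\tau')$,
\[
\dot D\leq e^{\lambda(T-t)}|F(x)-F(x')|+2\lambda e^{\lambda T}q .
\]
Where $D<1$, we have $|x-x'|<r(t):=\lambda^{-1}e^{-\lambda(T-t)}$, so \eqref{point} applies with $r=r(t)$. Where $D\geq1$, the derivative of $\min(1,D)$ vanishes a.e. In both cases
\[
\frac{d}{dt}\min(1,D)\leq\frac1\lambda\big(\omega_{r(t)}(x)+\omega_{r(t)}(x')\big)+2\lambda e^{\lambda T}q .
\]
The right side is nonnegative, $D(0)=0$ and $D\geq|Z-Z'|$. Integrate in $t$ and $z$, and use \eqref{adm} with $u(t,x,v)=\omega_{r(t)}(x)$. Since $G$ is bounded and $\|\omega_r\|_{L^1}$ is bounded independently of $r$, this gives \eqref{est}.
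\end{proof}

\section{Existence and uniqueness for the Liouville equation}

\begin{thm}\label{main}
Suppose that $V(y)\geq-C_0(1+|y|^2)$ a.e.\ for some $C_0>0$, and that
\[
\text{\rm(a)}\quad d\geq2,\qquad\text{or}\qquad\text{\rm(b)}\quad V(y)\to+\infty\ \text{ as }y\to0 .
\]
Then \eqref{liou} has exactly one renormalized solution for each measurable $f^0:\RR^{2N}\to\RR$. If $f^0$ is bounded, this is also the only bounded solution. If $\nabla V$ is integrable near the origin, it is a renormalized solution on the whole space.
\end{thm}

\noindent{\bf Remark.} Cases (a) and (b) contain Theorems~2 and~3 of \cite{Hau}. There it is also assumed, respectively, that $\nabla V$ is integrable near the origin and that $V$ is locally bounded away from it. The evenness of $V$ is implicit in \cite{Hau}, where it enters through the conservation of $E$.

\begin{proof}
We obtain a flow as a limit of smooth flows and transport $f^0$ along it. A second use of Theorem~\ref{key} then gives uniqueness.

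\medskip
\noindent{\bf Step 1.} Most smooth trajectories stay in a compact subset of $\OO$.

Let $U_k\in C_c^\infty(\RR^N)$ be the convolution of $U\chi_{\{|x|<k,\ \delta>1/k\}}$ with a nonnegative mollifier of radius $1/k$. Then $U_k\to U$ in $W^{1,1}_{loc}(\{\delta>0\})$. The field $B_k=(v,-\nabla U_k)$ has a global smooth flow $Y_k$, which preserves Lebesgue measure and the energy $E_k=|v|^2/2+U_k$. By the lower bound on $V$, there is $a>0$, independent of $k$, such that
\[
H_k:=E_k+a(1+|x|^2)\geq|z|^2/2 .
\]
Along $Y_k$ we have $|\dot H_k|=2a|x\cdot v|\leq2aH_k$, and so
\begin{equation}\label{growth}
\tfrac12|Y_k(t,z)|^2\leq H_k(Y_k(t,z))\leq e^{2a|t|}H_k(z).
\end{equation}

Let $A\subset\OO$ be compact and let $T,\eta>0$. We claim that there is an open set $G\supset A$, with compact closure in $\OO$, such that for all large $k$
\begin{equation}\label{conf}
\big|\{z\in A:\ Y_k(\cdot,z)\text{ reaches }\partial G\text{ during }[0,T]\}\big|\leq\eta .
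\end{equation}
Since $H_k$ is bounded in $L^1(A)$, we can choose $M$ so that the sets $A_k=\{z\in A:e^{2aT}H_k(z)\leq M\}$ satisfy $|A\setminus A_k|\leq\eta/2$. Fix $R>\sqrt{2M}$ with $|z|<R$ on $A$. Take
\[
G=\{|z|<R,\ \delta>r\},
\]
with $r$ so small that $\delta>2r$ on $A$. By \eqref{growth}, a trajectory starting in $A_k$ satisfies $|Y_k|<R$ and $H_k(Y_k)\leq M$ on $[0,T]$. It can therefore reach $\partial G$ only where $\delta=r$.

In case (a) we count volume, in the spirit of the classical results on the improbability of collisions \cite{Saa}. As $\delta$ varies at speed at most $2R$, a trajectory that reaches $\delta=r$ has spent a time at least $r/(2R)$ in the set $S=\{|z|<R,\ \delta\leq2r\}$. On the other hand,
\[
\int\!\!\int_0^T\chi_S(Y_k(t,z))\,dt\,dz=T|S|\leq TC_R\,r^d .
\]
The starting points of these trajectories thus have measure at most $2RTC_R\,r^{d-1}$, which is less than $\eta/2$ for small $r$.

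In case (b), all the terms of $U$ are bounded below for $|x|<R+1$, and one of them is large when $\delta$ is small. So for small $r$ we have $U>M$ a.e.\ on $\{|x|<R+1,\ \delta<2r\}$. For large $k$ it follows that $H_k\geq U_k>M$ on $\{|z|<R,\ \delta=r\}$, and no trajectory from $A_k$ gets there. This proves \eqref{conf}.

\medskip
\noindent{\bf Step 2.} The smooth flows converge.

The family $Y_k$ is admissible in $G$, and $\Delta(Y_k)\leq T\|B_k-B\|_{L^1(G)}\to0$. Theorem~\ref{key} and \eqref{conf} give
\[
\limsup_{k,l\to\infty}\int_A\min\Big(1,\sup_{[0,T]}|Y_k-Y_l|\Big)\,dz\leq2\eta .
\]
Here $\eta$, $A$ and $T$ are arbitrary, and the symmetry $(t,x,v)\mapsto(-t,x,-v)$ takes care of negative times. Hence, along a subsequence and for a.e.\ $z$, the curves $Y_k(\cdot,z)$ converge locally uniformly on $\RR$ to a curve $Y(\cdot,z)$. By \eqref{conf} and Fatou's lemma, $Y([0,T],z)\subset\overline G$ for all $z\in A$ outside a set of measure at most $\eta$. So almost every limit curve stays in $\OO$ at all times.

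For nonnegative $\phi,\psi\in C_c(\RR^{2N})$ we have
\[
\int\phi(Y_k(t,z))\,\psi(z)\,dz=\int\phi(z)\,\psi(Y_k(-t,z))\,dz .
\]
Letting $k\to\infty$ and then $\psi\uparrow1$, we see that $Y(t)=Y(t,\cdot)$ preserves Lebesgue measure. It follows that
\begin{equation}\label{comp}
u_k\to u\ \text{ in }L^1\quad\Longrightarrow\quad u_k\circ Y_k(t)\to u\circ Y(t)\ \text{ in }L^1_{loc}.
\end{equation}
Indeed, this is clear if $u_k=u\in C_c$, and the general case follows by density, because composition with $Y_k(t)$ or $Y(t)$ is an isometry of $L^1$. Applying \eqref{comp} to $e^{-|z|^2}\arctan u_k$ gives the same implication for local convergence in measure. The identities $Y_k(s)\circ Y_k(t)=Y_k(s+t)$ and $E_k\circ Y_k(t)=E_k$ therefore pass to the limit: for all $s,t$,
\begin{equation}\label{group}
Y(s)\circ Y(t)=Y(s+t)\quad\text{and}\quad E\circ Y(t)=E\qquad\text{a.e.}
\end{equation}

If $\phi\in C_c^\infty(\OO)$, then $B_k\cdot\nabla\phi\to B\cdot\nabla\phi$ in $L^1$. By \eqref{comp} and dominated convergence in $s$, the chain rule for $\phi(Y_k)$ becomes
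\[
\phi(Y(t,z))=\phi(z)+\int_0^t(B\cdot\nabla\phi)(Y(s,z))\,ds .
\]
For a.e.\ $z$ this holds at all rational $t$, and then at all $t$ by continuity. Take for $\phi$ the coordinate functions, multiplied by cut-offs equal to $1$ on a sequence of open sets exhausting $\OO$. We obtain
\begin{equation}\label{integral}
Y(t,z)=z+\int_0^tB(Y(s,z))\,ds\qquad\text{for a.e.\ $z$ and all $t$.}
\end{equation}

\medskip
\noindent{\bf Step 3.} Existence.

Set $f(t,z)=f^0(Y(-t,z))$, and suppose first that $f^0$ is bounded. By \eqref{group}, $f(t,Y(t,z))=f^0(z)$ a.e. Changing variables by $Y(t)$ and using \eqref{integral}, we get
\begin{align*}
\int_0^\infty\!\!\int f\,(\partial_t\phi+B\cdot\nabla\phi)\,dz\,dt
&=\int f^0(z)\int_0^\infty\frac{d}{dt}\big[\phi(t,Y(t,z))\big]\,dt\,dz\\
&=-\int f^0\,\phi(0,\cdot)\,dz .
\end{align*}
Fubini's theorem applies as soon as $B\cdot\nabla\phi$ is integrable. This is so for test functions supported in $[0,\infty)\times\OO$, and for all test functions if $\nabla V$ is integrable near the origin. For a general $f^0$ we have $\beta(f)(t,\cdot)=\beta(f^0)\circ Y(-t)$, so $f$ is a renormalized solution.

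\medskip
\noindent{\bf Step 4.} Uniqueness.

It is enough to show that a bounded solution $h$ with zero datum vanishes. Indeed, if $f_1,f_2$ are renormalized solutions with the same datum, we can take $h=\arctan f_1-\arctan f_2$.

We may assume that $|h|\leq1/2$. Let $g=1+h$ for $t>0$ and $g=1$ for $t\leq0$. Since $\dv B=0$, we have $\partial_tg+\dv(gB)=0$ in the sense of distributions on $\RR\times\OO$. We attach curves to $g$ by the regularization used in the proof of the superposition principle \cite[Chapter~8]{AGS}. Let $\theta_k\geq0$ be mollifiers in $(t,z)$, supported in $\{t>0\}$, and put
\[
g_k=g*\theta_k,\qquad b_k=\frac{(gB)*\theta_k}{g_k}.
\]
Fix $T$ and $G$ as in Definition~2. For large $k$ these functions are smooth near $[0,T]\times\overline G$, where they satisfy
\[
\partial_tg_k+\dv(g_kb_k)=0,\qquad g_k(0,\cdot)=1,\qquad \tfrac12\leq g_k\leq\tfrac32 .
\]
Let $Z_k$ be the flow of $b_k$, followed up to the time $\tau_k$ of Definition~2. Liouville's formula gives $g_k(t,Z_k)\det D_zZ_k=1$, and $Z_k(t,\cdot)$ is injective on the open set $\{\tau_k>t\}$. Hence, for every Borel function $u\geq0$,
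\begin{equation}\label{push}
\int_G\int_0^{\tau_k(z)}u(t,Z_k(t,z))\,dt\,dz\leq\int_0^T\!\!\int_G u\,g_k\,dz\,dt .
\end{equation}
Thus $Z_k$ is admissible. The choice $u=|b_k-B|$ gives
\[
\Delta(Z_k)\leq\int_0^T\!\!\int_G\big|(gB)*\theta_k-g_kB\big|\,dz\,dt\longrightarrow0,
\]
because both terms tend to $gB$ in $L^1((0,T)\times G)$.

By Step~2, $Y$ is admissible and has zero defect. So by Theorem~\ref{key}, along a subsequence, $\sup_{t\leq\tau_k}|Z_k-Y|\to0$ a.e.\ on the set
\[
G_T=\{z:\ Y([0,T],z)\subset G\}.
\]
For $z\in G_T$ the curve $Y([0,T],z)$ is at a positive distance from $\partial G$, so this convergence forces $\tau_k(z)=T$ for large $k$. Fatou's lemma in \eqref{push} now shows that, for continuous $u\geq0$ with compact support,
\[
\int_{G_T}\int_0^Tu(t,Y(t,z))\,dt\,dz\leq\int_0^T\!\!\int u\,g\,dz\,dt .
\]
Let $G$ increase to $\OO$. Then $G_T$ increases to a set of full measure, and the left side tends to $\int_0^T\!\int u\,dz\,dt$ because $Y(t)$ preserves measure. Therefore $g\geq1$, that is, $h\geq0$. The same argument applies to $-h$, so $h=0$.
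\end{proof}

\section{Solving the ordinary differential equation}

It remains to check that $Y$ is the unique flow in the sense of \cite{Hau}.

\begin{defn}
An a.e.\ flow of \eqref{ode} is a measurable map $Y:\RR\times\RR^{2N}\to\RR^{2N}$ with the following properties, for all real $m,s,t$:
\begin{itemize}
\item[i.] $Y\tr$ belongs to $C(\RR;L^1_{loc})$ and to $L^\infty_{loc}(\RR\times\RR^{2N})$;
\item[ii.] $Y(t)$ preserves Lebesgue measure;
\item[iii.] $Y(s+t)=Y(s)\circ Y(t)$ a.e.;
\item[iv.] $E\circ Y(t)=E$ a.e.;
\item[v.] $Y(0,z)=z$ a.e., $B(Y)\tr$ is locally integrable, and $\partial_t(Y\tr)=B(Y)\tr$ in the sense of distributions.
\end{itemize}
\end{defn}

The next statement contains Theorem~4 of \cite{Hau}. It also shows that iv.\ follows from the other conditions, a point left open there.

\begin{thm}
Let $V$ be as in Theorem~\ref{main}, and in case {\rm(a)} let $\nabla V$ be integrable near the origin. Then the map $Y$ constructed above is an a.e.\ flow. Any measurable map $Y'$ with properties {\rm i.}, {\rm ii.}\ and {\rm v.}\ satisfies $Y'(t)=Y(t)$ a.e., for every $t$.
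\end{thm}

\begin{proof}
Properties ii., iii.\ and iv.\ were proved in Step~2. In the limit, \eqref{growth} gives
\[
|Y(t,z)|^2\leq2e^{2a|t|}\big(E(z)+a(1+|x|^2)\big)
\]
for a.e.\ $z$ and all $t$. Since the trajectories are continuous, i.\ follows by dominated convergence.

Let $K$ be a bounded measurable subset of $\{E<m\}$ and let $T>0$. By the last bound and iv., there is $R$ such that, for $|t|\leq T$, the map $Y(t)$ sends almost all of $K$ into $\Sigma=\{|z|\leq R,\ E<m\}$. Thus, by ii.,
\[
\int_{-T}^T\int_K|B(Y(t,z))|\,dz\,dt\leq2T\int_\Sigma|B|\,dz .
\]
The right side is finite. In case (a) this is because $B\in L^1_{loc}(\RR^{2N})$, and in case (b) because $\delta$ has a positive lower bound a.e.\ on $\Sigma$. Now \eqref{integral} gives v.

Conversely, let $Y'$ satisfy i., ii.\ and v. By v.\ and the continuity in i., for every $t$,
\[
Y'(t,z)=z+\int_0^tB(Y'(s,z))\,ds\qquad\text{for a.e.\ }z .
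\]
The right side is a version of $Y'$ whose trajectories are, for a.e.\ $z$, absolutely continuous solutions of \eqref{ode}. By ii., this version is admissible for every $G$ and $T$, and its defect is zero. By Theorem~\ref{key}, it agrees with $Y$ until one of the two reaches $\partial G$, hence on all of $[0,T]$ for a.e.\ $z\in G_T$. Letting $G$ increase to $\OO$ proves the claim for positive times. Negative times follow by the symmetry $(t,x,v)\mapsto(-t,x,-v)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Amb} L.~Ambrosio, \emph{Transport equation and Cauchy problem for $BV$ vector fields}, Invent. Math. \textbf{158} (2004), 227--260.

\bibitem{ACF} L.~Ambrosio, M.~Colombo and A.~Figalli, \emph{Existence and uniqueness of maximal regular flows for non-smooth vector fields}, Arch. Ration. Mech. Anal. \textbf{218} (2015), 1043--1081.

\bibitem{AFFGP} L.~Ambrosio, A.~Figalli, G.~Friesecke, J.~Giannoulis and T.~Paul, \emph{Semiclassical limit of quantum dynamics with rough potentials and well-posedness of transport equations with measure initial data}, Comm. Pure Appl. Math. \textbf{64} (2011), 1199--1242.

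\bibitem{AGS} L.~Ambrosio, N.~Gigli and G.~Savar\'e, \emph{Gradient flows in metric spaces and in the space of probability measures}, Birkh\"auser, Basel, 2005.

\bibitem{BBC} A.~Bohun, F.~Bouchut and G.~Crippa, \emph{Lagrangian flows for vector fields with anisotropic regularity}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{33} (2016), 1409--1429.

\bibitem{Bou} F.~Bouchut, \emph{Renormalized solutions to the Vlasov equation with coefficients of bounded variation}, Arch. Ration. Mech. Anal. \textbf{157} (2001), 75--90.

\bibitem{CJ} N.~Champagnat and P.-E.~Jabin, \emph{Well posedness in any dimension for Hamiltonian flows with non $BV$ force terms}, Comm. Partial Differential Equations \textbf{35} (2010), 786--816.

\bibitem{CDL} G.~Crippa and C.~De~Lellis, \emph{Estimates and regularity results for the DiPerna--Lions flow}, J. Reine Angew. Math. \textbf{616} (2008), 15--46.

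\bibitem{DPL} R.~J.~DiPerna and P.-L.~Lions, \emph{Ordinary differential equations, transport theory and Sobolev spaces}, Invent. Math. \textbf{98} (1989), 511--547.

\bibitem{Hau} M.~Hauray, \emph{On Liouville transport equations with force field in $BV_{loc}$}, Comm. Partial Differential Equations \textbf{29} (2004), 207--217. Theorem numbers refer to arXiv:1310.0976.

\bibitem{Iac} M.~Iacobelli, \emph{A new perspective on Wasserstein distances for kinetic problems}, Arch. Ration. Mech. Anal. \textbf{244} (2022), 27--50.

\bibitem{Saa} D.~G.~Saari, \emph{Improbability of collisions in Newtonian gravitational systems}, Trans. Amer. Math. Soc. \textbf{162} (1971), 267--271; erratum, \textbf{168} (1972), 521.

\end{thebibliography}

\end{document}
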